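# Substitution algebras are abstract clones: a proof by checking on variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiore and Ranchod's finite presentation of Lawvere theories in the object-classifier topos rests on an isomorphism between the categories of substitution algebras and of abstract clones. We give a short, complete and elementary proof of this isomorphism. Both sets of axioms turn out to be equivalent to one principle: *a composite of renamings and single substitutions is determined by its values on the variables.* Once this is known, every required identity is checked on variables.

## 1. Introduction

Abstract clones axiomatize simultaneous substitution. Substitution algebras, introduced by Fiore, Plotkin and Turi [4], axiomatize substitution for a single variable, using two operations and four equations in the topos $\mathbf{Set}^{\mathbb F}$. The main theorem of Fiore and Ranchod [5] says that the two categories are isomorphic.

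**Previous work.** The theorem is implicit in [4, Theorem 3.3 and Proposition 3.4]. The most explicit account I know is the outline in [5, §5]. It constructs both functors, but leaves the reader to verify that they are well defined and mutually inverse. The sequel [6] quotes the result.

Related theorems are known for other axiom systems.

- Feldman [3] and Crabbé [2] axiomatize substitution for named variables. Crabbé derives simultaneous substitution and proves a completeness theorem.
- Ahrens, Emmenegger, North and Rijke [1] prove that Voevodsky's B-systems are equivalent to C-systems, passing through two intermediate kinds of structure.
- Kaposi and Xie [7] compare single and parallel substitution on the syntax of type theory, by induction on normal forms. They also describe a simply typed equivalence due to Kaposi and Luksa.

In the systems of [1] and [7], substitution in the middle of a context is a primitive operation. A substitution algebra only provides substitution for the last variable.

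**What is new.** The isomorphism and the formulas for the two functors belong to [4, 5]. The contribution here is the proof, and the characterization on which it rests: substitution algebras and clones are each equivalent to the principle stated in the abstract, which we call *rigidity*.

Completing the outline of [5] directly calls for fourteen families of identities:

- eight to make a clone a substitution algebra;
- the three clone laws in the other direction;
- three to show that renaming, single substitution and simultaneous substitution survive the round trips.

The last six involve iterated substitution, and associativity involves it nested inside itself. In the proof below, the only substantial calculation is that of rigidity (Step 3). It uses the contraction law once and the associativity law once. Everything else is read off from values on variables, and a nested iterated substitution is never expanded. The proof uses no cited result, no normal forms, no substitution tensor product, and no theory of symmetric monads or distributive laws.

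For freely generated syntax, rigidity is familiar and is proved by induction on terms. An arbitrary substitution algebra has no such induction. Instead we use the classical device of fresh variables. Informally,
$$t(x)=t(y)[x/y].$$
A renaming or substitution $h$ commutes with $[-/y]$ and cannot affect $t(y)$, so $h(t(x))=t(y)[h(x)/y]$. This resembles the uniqueness argument in Lambek's functional completeness theorem [8]. The maps $h_k$ that make it precise are the analogues of the lifted substitutions of [1, 7].

## 2. Definitions and statement

We identify $n$ with $\{0,\dots,n-1\}$, and $\mathbb F$ is the category of these sets and all functions between them. For $f\colon m\to n$, the map $f+k\colon m+k\to n+k$ extends $f$ by $m+j\mapsto n+j$. We use the following maps, whose sizes are determined by the formulas in which they occur.

- $\lambda\colon n\to n+k$ and $\rho\colon k\to n+k$ are the injections $i\mapsto i$ and $j\mapsto n+j$.
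- $w\colon n\to n+1$ is the inclusion.
- $c\colon n+2\to n+1$ sends $n+1$ to $n$ and fixes the rest.
- $\tau\colon n+2\to n+2$ exchanges $n$ and $n+1$.

Bold letters denote tuples, and functions act on tuples componentwise. Arity $0$ and empty sets are allowed throughout.

### Abstract clones

An *abstract clone* consists of sets $C_n$ for $n\ge0$, elements $x_0,\dots,x_{n-1}\in C_n$ for each $n$, and operations $\mu\colon C_m\times (C_n)^m\to C_n$. Writing $\mathbf x=(x_0,\dots,x_{m-1})\in (C_m)^m$, the laws are
$$
\begin{aligned}
&\text{(C1)}&& \mu(x_i;\mathbf u)=u_i,\\
&\text{(C2)}&& \mu(t;\mathbf x)=t,\\
&\text{(C3)}&& \mu(\mu(t;\mathbf u);\mathbf z)=\mu\bigl(t;\mu(u_0;\mathbf z),\dots,\mu(u_{m-1};\mathbf z)\bigr).
\end{aligned}
$$
Homomorphisms are families of functions preserving $\mu$ and the $x_i$. This defines the category $\mathbf{AC}$.

### Substitution algebras

Let $V=\mathbb F(1,-)$. A *substitution algebra* is a functor $A\colon\mathbb F\to\mathbf{Set}$ with natural maps $s\colon A^V\times A\to A$ and $v\colon1\to A^V$, subject to four laws.

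Since $\mathbb F(n,-)\times V\cong\mathbb F(n+1,-)$, the Yoneda lemma identifies $(A^V)_n$ with $A_{n+1}$. Thus $v$ consists of elements $v_n\in A_{n+1}$. Write $f\cdot t$ for $A(f)(t)$. Write $t[u]\in A_n$ for $s_n(t,u)$, where $t\in A_{n+1}$ and $u\in A_n$. Successive brackets are applied from left to right.

Functoriality of $A$ and naturality of $s$ say that
$$
\begin{aligned}
&\text{(F)}&& \mathrm{id}\cdot t=t,\qquad g\cdot(f\cdot t)=(gf)\cdot t,\\
&\text{(N)}&& f\cdot(t[u])=((f+1)\cdot t)[f\cdot u]\qquad(f\colon m\to n,\ t\in A_{m+1},\ u\in A_m).
\end{aligned}
$$
Naturality of $v$ says that $(f+1)\cdot v_m=v_n$. The four laws are
$$
\begin{aligned}
&\text{(S1)}&& v_n[u]=u &&(u\in A_n),\\
&\text{(S2)}&& t[v_n]=c\cdot t &&(t\in A_{n+2}),\\
&\text{(S3)}&& (w\cdot t)[u]=t &&(t,u\in A_n),\\
&\text{(S4)}&& t[u][z]=(\tau\cdot t)[w\cdot z]\bigl[u[z]\bigr] &&(t\in A_{n+2},\ u\in A_{n+1},\ z\in A_n).
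\end{aligned}
$$
These are the four defining diagrams of [5, §4] evaluated on elements: the unit, multiplication and symmetry of the monad $(-)^V$ act by $w$, $c$ and $\tau$. Homomorphisms are natural transformations preserving $s$ and $v$. This defines the category $\mathbf{SA}$.

### The common underlying structure

A *prealgebra* consists of sets $A_n$, *variables* $x_0,\dots,x_{n-1}\in A_n$ for each $n$, and two kinds of *elementary maps*:

- a renaming $f\cdot(-)\colon A_m\to A_n$ for each $f\colon m\to n$;
- a substitution $(-)[u]\colon A_{n+1}\to A_n$ for each $u\in A_n$.

We require only that they act correctly on variables:
$$
f\cdot x_i=x_{f(i)},\qquad x_i[u]=x_i\quad(i<n),\qquad x_n[u]=u. \tag{V}
$$
Morphisms are families of functions preserving variables, renamings and the binary operations $t[u]$.

A substitution algebra is a prealgebra with $x_i=(0\mapsto i)\cdot v_0$. Indeed, naturality of $v$ along $0\to n$ gives $v_n=x_n\in A_{n+1}$, and (V) follows from (F), (S3) and (S1). Conversely, in any prealgebra (V) shows that $v_n:=x_n\in A_{n+1}$ is natural, satisfies (S1), and gives back the $x_i$. We may therefore regard $\mathbf{SA}$ as the full subcategory of prealgebras satisfying (F), (N) and (S2)–(S4), with $v_n=x_n$.

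A clone $C$ gives a prealgebra $S(C)$ with the same sets and variables, by
$$
f\cdot t=\mu(t;x_{f(0)},\dots,x_{f(m-1)}),\qquad t[u]=\mu(t;x_0,\dots,x_{n-1},u). \tag{1}
$$
Here (V) holds by (C1).

In any prealgebra, for $t\in A_m$ and $\mathbf u\in (A_n)^m$, put
$$
t\langle\mathbf u\rangle=(\rho\cdot t)[\lambda\cdot u_{m-1}]\cdots[\lambda\cdot u_1][\lambda\cdot u_0]\ \in A_n, \tag{2}
$$
where $\rho\cdot t\in A_{n+m}$ and $\lambda\cdot u_k\in A_{n+k}$. This moves $t$ onto $m$ fresh variables and then eliminates them one at a time. For $m=0$ there are no brackets. Formulas (1) and (2) are the two constructions of [5, §5], with the recursion there written out.

**Definition.** A *composite* in a prealgebra is a finite, possibly empty, composite of elementary maps. The prealgebra is *rigid* if any two composites $A_m\to A_n$ that agree on $x_0,\dots,x_{m-1}$ are equal.

**Theorem.** *For a prealgebra $A$, the following are equivalent.*

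1. *$A$ is a substitution algebra.*
2. *$A$ is rigid.*
3. *$A=S(C)$ for an abstract clone $C$.*

*Moreover, $S\colon\mathbf{AC}\to\mathbf{SA}$ is an isomorphism of categories. Its inverse keeps the sets and variables and sets $\mu(t;\mathbf u)=t\langle\mathbf u\rangle$. Both functors leave the underlying functions of morphisms unchanged.*

## 3. Proof

### Step 1. Clones are rigid

In a clone $C$, the maps of the form $\mu(-;\mathbf u)$ include the elementary maps by (1) and the identities by (C2). They are closed under composition by (C3). So every composite $h$ in $S(C)$ has this form, and (C1) forces $\mathbf u=h\mathbf x$. Thus
$$
h=\mu(-;h\mathbf x), \tag{3}
$$
and $S(C)$ is rigid.

### Step 2. Rigid prealgebras are substitution algebras

In each of (F), (N) and (S2)–(S4), fix everything except $t$. Both sides are then composites applied to $t$, so it suffices to take $t=x_i$. By (V), the two sides have the following common values.

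| Law | Value of both sides at $t=x_i$ |
|---|---|
| (F) | $x_i$ in the first equation, $x_{gf(i)}$ in the second |
| (N) | $x_{f(i)}$ if $i<m$; $\ f\cdot u$ if $i=m$ |
| (S2) | $x_{c(i)}$ |
| (S3) | $x_i$ |
| (S4) | $x_i$ if $i<n$; $\ z$ if $i=n$; $\ u[z]$ if $i=n+1$ |

The case $i=n$ of (S4) also uses $(w\cdot z)[u[z]]=z$. This is (S3), established in the row above.

### Step 3. Substitution algebras are rigid

Let $A$ be a substitution algebra. We use (F) without comment. We shall prove
$$
t\langle\mathbf x\rangle=t \tag{4}
$$
and, for every composite $h$,
$$
h(t\langle\mathbf u\rangle)=t\langle h\mathbf u\rangle. \tag{5}
$$
Together these give $h(t)=t\langle h\mathbf x\rangle$, so $A$ is rigid.

**Proof of (4).** Substituting a variable is a renaming. To see this, let $a\in A_{n+1}$ and $i<n$, and let $r\colon n+1\to n$ send $n$ to $i$ and fix the rest. Since $c\circ(w+1)=\mathrm{id}$, law (S2) gives
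$$a=((w+1)\cdot a)[x_n].$$
Rename both sides by $r$. By (N) and $rw=\mathrm{id}$, we obtain $r\cdot a=a[x_i]$.

Consequently, for $t\in A_m$, the element
$$t\langle\mathbf x\rangle=(\rho\cdot t)[x_{m-1}]\cdots[x_0]$$
is a renaming of $t$. The renaming sends $k\mapsto m+k\mapsto k$, so it is the identity.

**Proof of (5).** The maps satisfying (5) for all $t$ and $\mathbf u$ include the identities and are closed under composition. So we may assume that $h\colon A_p\to A_q$ is elementary.

It suffices to extend $h$ to contexts with $k$ extra variables. Precisely, we want maps $h_k\colon A_{p+k}\to A_{q+k}$ for $k\geq 0$, with $h_0=h$, such that
$$
\begin{aligned}
&\text{(a)}&& h_k(\lambda\cdot a)=\lambda\cdot h(a) &&(a\in A_p),\\
&\text{(b)}&& h_k(\rho\cdot a)=\rho\cdot a &&(a\in A_k),\\
&\text{(c)}&& h_k(a[b])=h_{k+1}(a)[h_k(b)] &&(a\in A_{p+k+1},\ b\in A_{p+k}).
\end{aligned}
$$
Given these, applying (c) to each bracket of (2), and then (a) and (b), yields
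$$
h(t\langle\mathbf u\rangle)
=h_m(\rho\cdot t)\,[h_{m-1}(\lambda\cdot u_{m-1})]\cdots[h_0(\lambda\cdot u_0)]
=t\langle h\mathbf u\rangle .
$$

If $h$ is renaming by $f$, let $h_k$ be renaming by $f+k$. Then (a) and (b) hold because $(f+k)\lambda=\lambda f$ and $(f+k)\rho=\rho$, and (c) is (N).

If $h=(-)[z]$ with $z\in A_q$, then $p=q+1$. Let $\sigma_k\colon q+1+k\to q+k+1$ be the permutation that moves $q$ to the last position and keeps the other elements in order. Define
$$h_k(a)=(\sigma_k\cdot a)[\lambda\cdot z],\qquad\text{where }\lambda\cdot z\in A_{q+k}.$$
Then $h_0=h$. The definition of $\sigma_k$ gives
$$
\sigma_k\lambda=\lambda+1,\qquad \sigma_k\rho=w\rho,\qquad \tau\circ(\sigma_k+1)=\sigma_{k+1},
$$
as functions with domains $q+1$, $k$ and $q+k+2$ respectively. These three equalities yield (a), (b) and (c) in turn:
$$
\begin{aligned}
h_k(\lambda\cdot a)&=((\lambda+1)\cdot a)[\lambda\cdot z]=\lambda\cdot(a[z]) &&\text{by (N)},\\[1mm]
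h_k(\rho\cdot a)&=(w\cdot(\rho\cdot a))[\lambda\cdot z]=\rho\cdot a &&\text{by (S3)},\\[1mm]
h_k(a[b])&=((\sigma_k+1)\cdot a)[\sigma_k\cdot b][\lambda\cdot z] &&\text{by (N)}\\
&=(\sigma_{k+1}\cdot a)[w\cdot(\lambda\cdot z)]\bigl[(\sigma_k\cdot b)[\lambda\cdot z]\bigr] &&\text{by (S4)}\\
&=h_{k+1}(a)[h_k(b)].
\end{aligned}
$$
This proves (5), and hence rigidity.

### Step 4. The isomorphism

By Steps 1 and 2, $S$ sends clones to substitution algebras. Let $A$ be a substitution algebra and let $\mathbf u\in(A_n)^m$. By its definition (2), the map $(-)\langle\mathbf u\rangle$ is a composite. It satisfies
$$
x_i\langle\mathbf u\rangle=u_i. \tag{6}
$$
Indeed, $\rho\cdot x_i=x_{n+i}$. By (V), the brackets with index greater than $i$ fix this variable, and the bracket with index $i$ turns it into $\lambda\cdot u_i\in A_{n+i}$. This element is $u_i$ renamed $i$ times by $w$, so by (S3) the remaining $i$ brackets turn it into $u_i$.

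**Existence of the clone.** Put $\mu(t;\mathbf u)=t\langle\mathbf u\rangle$. Laws (C1) and (C2) are (6) and (4). Law (C3) is (5) for the composite $h=(-)\langle\mathbf z\rangle$. So $\mu$ defines a clone $C$. In each equation of (1), the two sides are composites applied to $t$, and they agree on variables by (V) and (6). By rigidity both equations hold. Hence $A=S(C)$.

**Uniqueness of the clone.** Suppose that $A=S(C')$, where $C'$ has composition $\mu'$. Apply (3) to the composite $(-)\langle\mathbf u\rangle$. By (6), the result is $t\langle\mathbf u\rangle=\mu'(t;\mathbf u)$. Hence $C'=C$.

**Morphisms.** Consider a family of functions between two clones that preserves the variables. If it preserves $\mu$, then it preserves renaming and substitution, by (1). If it preserves renaming and substitution, then it preserves $\mu$, since $\mu$ is given by (2).

Thus $S$ is a functor that is bijective on objects and on hom-sets, and its inverse is as stated. The three conditions of the theorem are equivalent by Steps 1–3 and the existence statement above. ∎

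## 4. Lawvere theories

It is classical that $\mathbf{AC}$ is equivalent to the category of Lawvere theories [9, Appendix]. The theory of a clone $C$ has $(C_n)^m$ as its set of arrows $n\to m$, with composition given by $\mu$. The theorem therefore yields the finite presentation of [5].

**Corollary.** *The category of Lawvere theories is equivalent to the category of objects $A$ of $\mathbf{Set}^{\mathbb F}$ equipped with two operations $A^V\times A\to A$ and $1\to A^V$ satisfying (S1)–(S4).*

The proof also describes the resulting theory concretely. By (3) and (6), the assignment $h\mapsto h\mathbf x$ is a bijection from composites $A_m\to A_n$ to $(A_n)^m$. By (3), it turns composition of functions into composition by $\mu$. So the Lawvere theory of a substitution algebra is the opposite of the category of functions generated by its renamings and single substitutions.
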